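\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[formula]{Definition}
\newtheorem{construction}[formula]{Construction}
\newtheorem{example}[formula]{Example}

\theoremstyle{remark}
\newtheorem{remark}[formula]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}

\begin{document}

\title[Hyperbolic links associated to simple $n$-polytopes]{Hyperbolic links associated to simple polytopes of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector-coloring of a simple $n$-polytope $P$ and a compatible set $M$ of disjoint $(n-2)$-faces define a closed $n$-manifold with a link $C_M$ of codimension two. Examples are the branch sets of hyperelliptic involutions, for which N.Yu.~Erokhovets found a criterion of hyperbolicity when $n=3$. We extend the criterion to all $n\geqslant 3$: the complement of $C_M$ is hyperbolic if and only if contraction of the faces in $M$ to ideal vertices turns $P$ into a right-angled hyperbolic polytope of finite volume. In a $\Z_2$-homology sphere this is equivalent to a combinatorial condition on belts, and also to homotopy conditions of Thurston's type. For $n\geqslant4$ we find all hyperbolic links $C_M$ in $\Z_2$-homology spheres: there is exactly one, the Ivan\v{s}i\'{c} link of five tori in $S^4$. Any closed manifold of dimension $n\geqslant 4$ contains only finitely many hyperbolic links $C_M$. For $n=3$ we prove that every right-angled polytope with two finite vertices has a nonselfcrossing Eulerian theta-subgraph, and so produces a hyperbolic link in $S^3$, while the analogous statement for four finite vertices and $K_4$-subgraphs is false.
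\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By the work of W.P.~Thurston \cite{T82}, hyperbolicity of a link in $S^3$ is governed by simple topological conditions, and hyperbolic links are plentiful. Much less is known about links of codimension two in higher dimensions. The first hyperbolic link in the $4$-sphere, formed by five tori, was found by D.~Ivan\v{s}i\'{c} \cite{I04}. Further examples appeared in \cite{IRT05}, and B.~Martelli \cite{M24} described the Ivan\v{s}i\'{c} link by a coloring of the product of two pentagons.

Our starting point is the paper \cite{E25} by N.Yu.~Erokhovets, which develops a construction of A.D.~Mednykh and A.Yu.~Vesnin \cite{M90,VM99}. A vector-coloring $\Lambda$ of a simple $n$-polytope $P$ defines a manifold $N(P,\Lambda)$. A suitable involution $\tau$ makes it a double branched covering of another manifold, and the branch set $C_\tau$ lies over a set $M_\tau$ of disjoint $(n-2)$-faces of $P$. The main result of that paper \cite[Theorems 3.7 and 4.1]{E25} concerns $n=3$. It says that $C_\tau$ is hyperbolic exactly when contraction of $M_\tau$ gives a right-angled polytope of finite volume in the Lobachevsky space $\LL^3$, and it expresses this condition through belts of $P$. For $n\geqslant 4$ the contraction condition is shown there to be sufficient, with the Ivan\v{s}i\'{c} link as the only example. It is asked to find a criterion, and to find further examples in spheres \cite[Problems 3 and 4]{E25}.

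We solve both problems, for a class of links $C_M$ that contains all the links $C_\tau$. First, the contraction condition is necessary and sufficient in every dimension $n\geqslant3$ and in every ambient manifold (Theorem~\ref{thCrit}). Second, for links in $\Z_2$-homology spheres it is equivalent to a condition on belts and to homotopy conditions of Thurston's type, and \emph{for $n\geqslant 4$ the Ivan\v{s}i\'{c} link is the only link $C_M$ in a $\Z_2$-homology sphere that is hyperbolic} (Theorem~\ref{thSph}). In particular, the further examples asked for in \cite{E25} do not exist. We also prove that each closed manifold of dimension at least four contains only finitely many hyperbolic links $C_M$ (Theorem~\ref{thFin}), whereas $S^3$ contains infinitely many.

The proof of necessity in \cite{E25} uses essential surfaces and Andreev's theorem, which are specific to dimension three. We use the Mostow--Prasad rigidity theorem. Its application to finite extensions of lattices is standard, and for cocompact Coxeter groups a similar recognition of the polytope is carried out by S.~Douba \cite{Do26} with the help of \cite[Lemma 5.4]{LM19}. Here the cusps have to be recognized as well. The classification follows from two opposite inequalities. The belt condition forces the contracted polytope to have at least as many vertices as facets, and strictly more if $n\geqslant5$ (Proposition~\ref{prIneq}). For ideal right-angled $4$-polytopes this inequality is known from the work of A.~Kolpakov \cite{K12}. The homology of a sphere forces the reverse inequality.

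At the end we return to dimension three. By \cite[Theorem 4.13]{E25} the hyperbolic links defined by Hamiltonian subgraphs correspond to nonselfcrossing Eulerian subgraphs in right-angled polytopes with $0$, $2$ or $4$ finite vertices. With no finite vertices such a subgraph exists by a theorem of A.~Kotzig \cite{K68}, and the other two cases form \cite[Question 3]{E25}. We show that the answer is positive for two finite vertices and negative for four (Theorem~\ref{thEul}).

\section{Basic facts}
\subsection{Links defined by vector-colorings}
The {\it nerve} of a simple $n$-polytope is the simplicial $(n-1)$-sphere whose simplices are the sets of facets with a common point. The polytope is {\it flag} if any set of pairwise intersecting facets has a common point. A {\it $4$-belt} is a cyclic sequence of four different facets in which two facets intersect exactly when they are consecutive.

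Let $P$ be a simple $n$-polytope with facets $F_1,\dots,F_m$. A {\it vector-coloring} $\lambda$ of rank $r$ assigns to them vectors $\lambda_1,\dots,\lambda_m$ spanning $\Z_2^r$. The space $N(P,\lambda)$ is the quotient of $P\times\Z_2^r$ by the identifications $(x,g)\sim(x,g+\lambda_i)$ for $x\in F_i$ (see \cite{E24}).

\begin{definition}\label{defTriple}
A {\it link triple} $(P,M,\lambda)$ of dimension $n\geqslant 3$ consists of a simple $n$-polytope $P$, a nonempty set $M$ of its pairwise disjoint $(n-2)$-faces, and a vector-coloring $\lambda$ such that
\begin{enumerate}
\item at each vertex the set of colors of the incident facets, taken without repetitions, is linearly independent;
\item if two different facets of the same color intersect, then their intersection belongs to $M$.
\end{enumerate}
Triples are considered up to combinatorial equivalence and change of basis in $\Z_2^r$.
\end{definition}

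For a link triple $N=N(P,\lambda)$ is a closed connected manifold, and the preimage $C_M\subset N$ of the union of the faces in $M$ is a closed submanifold of codimension two. Near a point of $C_M$ the space $N$ is the product of $\mathbb R^{n-2}$ and a plane glued from two or four quadrants. We call the link $C_M$ {\it hyperbolic} if $N\setminus C_M$ is homeomorphic to a complete hyperbolic manifold of finite volume.

\begin{example}\label{exTau}
Let a vector-coloring $\Lambda$ assign $n$ linearly independent vectors to the facets at each vertex. Let $\tau$ be a nonzero vector and $\Lambda_\tau$ be the reduction of $\Lambda$ modulo $\tau$. By \cite[Proposition 4.15]{E26} the space $N(P,\Lambda)/\langle\tau\rangle=N(P,\Lambda_\tau)$ is a closed manifold if and only if at each vertex $\tau$ either lies outside the span of the $n$ colors or is the sum of two of them. Suppose that this holds and that the set $M_\tau$ of faces $F_i\cap F_j$ with $\Lambda_i+\Lambda_j=\tau$ is nonempty. Then $(P,M_\tau,\Lambda_\tau)$ is a link triple, and its link is the branch set $C_\tau$. This includes the links $C_\Gamma\subset S^n$ defined in \cite{E25} by Hamiltonian subgraphs and subcomplexes $\Gamma$.
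\end{example}

\subsection{Marked polytopes and right-angled polytopes}
\begin{definition}
A {\it marked polytope} is a simple polytope with a chosen, possibly empty, set of pairwise disjoint facets. These facets are {\it marked}, and the others are {\it ordinary}. A vertex is {\it free} if it lies on no marked facet. The sign $\simeq$ between marked polytopes denotes a combinatorial equivalence preserving both kinds of facets.
\end{definition}

Cutting off the faces in $M$ gives a marked polytope $P_M$, with the new facets marked. Each new facet is combinatorially the product of a face in $M$ and a segment. We keep the notation $F_i$ for the ordinary facets. Two of them are disjoint in $P_M$ exactly when in $P$ they are disjoint or meet in a face from $M$. Extend $\lambda$ by zero to the marked facets. The resulting space $E=N(P_M,\lambda)$ is the {\it exterior} of the link. It is a compact manifold obtained from $N$ by removing an open regular neighbourhood of $C_M$, and its interior is homeomorphic to $N\setminus C_M$.

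By a {\it right-angled polytope} we always mean a polytope $Q\subset\LL^n$ of finite volume with all dihedral angles equal to $\pi/2$. Cutting off its ideal vertices gives a marked polytope $\widehat Q$, whose marked facets are the new cubes. So $P_M\simeq\widehat Q$ means that contraction of the faces in $M$ turns $P$ into $Q$ and turns $M$ into the set of ideal vertices.

Let $u_i\in\mathbb R^{n,1}$ be the outward unit normals to the facets of $Q$. Facets are {\it adjacent} if they share an $(n-2)$-face. We use the following facts from \cite{V85}.
\begin{itemize}
\item[(V1)] For $i\ne j$ we have $(u_i,u_j)=0$ if the facets are adjacent, and $(u_i,u_j)\leqslant-1$ otherwise. Pairwise adjacent facets have a common point in $\LL^n$.
\item[(V2)] A set of facets is the set of all facets through an ideal vertex if and only if it splits into $n-1$ pairs, with $(u_i,u_j)=-1$ inside each pair and $(u_i,u_j)=0$ between different pairs. The pairs give the opposite facets of the cube at this vertex.
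\item[(V3)] A finitely generated discrete reflection group of finite covolume in $\LL^n$ is the Coxeter group generated by the reflections in the facets of a Coxeter polytope of finite volume. Any reflection in the group is conjugate to one of these generators.
\end{itemize}

\begin{example}[The Ivan\v{s}i\'{c} triple]\label{exIv}
Let $D$ be a pentagon with consecutive sides $d_i$, $i\in\Z_5$. Put
$$
P=D\times D,\quad M=\{d_i\times d_{2i}\colon i\in\Z_5\},\quad \lambda(d_i\times D)=\lambda(D\times d_{2i})=e_i,
$$
where the $e_i$ form a basis of $\Z_2^5$. Up to symmetries of $P$ this is the only set of five disjoint quadrangular $2$-faces. Indeed, such a set is $\{d_i\times d_{\sigma(i)}\}$ for a permutation $\sigma$ with $\sigma(i+1)-\sigma(i)=\pm2$, and the sign is constant because $\sigma$ is injective.

It is known that $N(P,\lambda)$ is $S^4$, that $C_M$ is the Ivan\v{s}i\'{c} link, and that $P_M\simeq\widehat Q$ for the right-angled $4$-polytope $Q$ with five finite and five ideal vertices from \cite{PV05}. See \cite{M24}, \cite[Example 4.76]{E26} and \cite[Example 7.4]{E25}.
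\end{example}

\subsection{Right-angled Coxeter groups}
A right-angled Coxeter group $W$ is given by generators $s_i$ of order two and relations saying that certain pairs of them commute. Any subset of the generators spans a group of the same kind, with the induced relations. The generators give a basis of the abelianization of $W$ over $\Z_2$. Any finite subgroup is conjugate into a subgroup spanned by pairwise commuting generators \cite{D08}.

Let the generators be indexed by some of the facets $G_i$ of a simple polytope $Z$, and suppose that $s_i$ and $s_j$ commute whenever $G_i\cap G_j\ne\varnothing$. Denote by $U(W,Z)$ the quotient of $Z\times W$ by the identifications $(x,w)\sim(x,ws_i)$ for $x\in G_i$. It is a connected manifold with a proper action of $W$, and its boundary is the preimage of the remaining facets. Results of M.W.~Davis (\cite[Section 10]{D83}, \cite[Chapters 8 and 9]{D08}) give the following.
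\begin{itemize}
\item[(D1)] If $s_i$ and $s_j$ commute only when $G_i\cap G_j\neq\varnothing$, then $U(W,Z)$ is simply connected.
\item[(D2)] $U(W,Z)$ is contractible if and only if for any set of pairwise commuting generators the corresponding facets have a common point.
\end{itemize}

\section{Criterion of hyperbolicity in arbitrary dimension}
\subsection{The universal covering of the exterior}
\begin{construction}\label{conU}
For a link triple let $W$ be the right-angled Coxeter group with generators $s_1,\dots,s_m$, where $s_i$ and $s_j$ commute exactly when $F_i$ and $F_j$ intersect in $P_M$. Put $U=U(W,P_M)$, and let $\pi$ be the kernel of the epimorphism $W\to\Z_2^r$, $s_i\mapsto\lambda_i$. It contains all squares of elements of $W$. By Definition~\ref{defTriple} the ordinary facets through a point of $P_M$ have different and linearly independent colors. Hence $\pi$ acts freely on $U$, with quotient $E$. By (D1) the map $U\to E$ is the universal covering.

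For a marked facet $T$ put $I_T=\{i\colon F_i\cap T\ne\varnothing\}$ and $W_T=\langle s_i\colon i\in I_T\rangle$. Then $B_T=U(W_T,T)$ is a component of $\partial U$, and its stabilizer in $W$ is $W_T$. The components of $\partial U$ are the sets $wB_T$, one for each $T$ and each coset $wW_T$.
\end{construction}

The next definition imitates the hypotheses of Thurston's hyperbolization theorem.

\begin{definition}
The link $C_M$ is {\it homotopically hyperbolic} if
\begin{itemize}
\item[(H1)] $U$ and all components of $\partial U$ are contractible;
\item[(H2)] the stabilizer in $\pi$ of a component of $\partial U$ contains no free group of rank two, and the stabilizers of different components intersect trivially;
\item[(H3)] each subgroup $\Z^2\subset\pi$ preserves a component of $\partial U$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemHH}
A hyperbolic link $C_M$ is homotopically hyperbolic. Moreover, identify $\pi$ with the corresponding lattice in ${\rm Isom}\,\LL^n$. Then there is a bijection $B\mapsto p(B)$ from the components of $\partial U$ to the parabolic fixed points such that $B$ and $p(B)$ have the same stabilizer in $\pi$.
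\end{lemma}
\begin{proof}
Remove small open cusp neighbourhoods from the hyperbolic manifold ${\rm int}\,E$, and let $E'$ be the compact manifold that remains. Each end of ${\rm int}\,E$ has two cofinal systems of product neighbourhoods, coming from the cusp and from a collar of $\partial E$. Nesting them alternately shows that the part of $E$ between $\partial E'$ and $\partial E$ is an $h$-cobordism. So the pairs $(E,\partial E)$ and $(E',\partial E')$ are homotopy equivalent. The universal covering of $E'$ is $\LL^n$ without disjoint open horoballs centred at the parabolic fixed points. For it all the assertions are standard \cite{R06}.
\end{proof}

\subsection{The belt condition}
\begin{definition}
A marked polytope satisfies the {\it belt condition} if it is flag, its marked facets are combinatorial cubes, and for each $4$-belt some marked facet outside the belt intersects all four facets of the belt.
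\end{definition}
Since marked facets are disjoint, under this condition {\it no $4$-belt contains a marked facet}. In dimension three we obtain a version of the almost Pogorelov polytopes of \cite{E19,E25}. The relation between such conditions and abelian subgroups of Coxeter groups is well known, see \cite{C09,D08}.

\begin{proposition}\label{prBelt}
If $C_M$ is homotopically hyperbolic, then $P_M$ satisfies the belt condition.
\end{proposition}
\begin{proof}
Take a set of pairwise intersecting facets of $P_M$. If all of them are ordinary, they have a common point by (H1) and (D2) for $U$. Otherwise exactly one of them is a marked facet $T$, and the others have a common point in $T$ by (H1) and (D2) for $B_T$. Thus $P_M$ is flag. In particular, for $i,j\in I_T$ the facets $T\cap F_i$ and $T\cap F_j$ of $T$ intersect exactly when $s_i$ and $s_j$ commute.

The subgroup $\pi\cap W_T$ has finite index in $W_T$, so by (H2) the group $W_T$ contains no free group of rank two. If a generator of $W_T$ failed to commute with two other generators, the three would span $\Z_2*\Z_2^2$ or $\Z_2*\Z_2*\Z_2$, and both groups contain such a free group. So each facet of $T$ is disjoint from at most one other facet. The nerve of $T$ is flag, hence it is the join of a simplex, possibly empty, and several copies of $S^0$. Being an $(n-2)$-sphere, it is the join of $n-1$ copies of $S^0$. Thus $T$ is a cube.

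Suppose that a $4$-belt $(T,F_a,G,F_{a'})$ contains a marked facet $T$. The nontrivial element $g=(s_as_{a'})^2$ of $\pi$ preserves $B_T$. If $G$ is marked, then $g$ also preserves $B_G$. If $G=F_j$ is ordinary, then $j\notin I_T$ and $s_j$ commutes with $g$, so $g$ preserves $s_jB_T\ne B_T$. Both cases contradict (H2).

Now let $(F_a,F_b,F_{a'},F_{b'})$ be a $4$-belt of ordinary facets. The elements $(s_as_{a'})^2$ and $(s_bs_{b'})^2$ span a subgroup $\Z^2\subset\pi$. By (H2) and (H3) it preserves exactly one component $wB_T$. Each of $s_a,s_b,s_{a'},s_{b'}$ normalizes this subgroup, hence preserves $wB_T$ and lies in $wW_Tw^{-1}$. Passing to the abelianization we get $a,b,a',b'\in I_T$.
\end{proof}

\subsection{Hyperbolic links $C_M$}
\begin{theorem}\label{thCrit}
For a link triple $(P,M,\lambda)$ of any dimension $n\geqslant3$ the following are equivalent.
\begin{enumerate}
\item $P_M\simeq\widehat Q$ for a right-angled polytope $Q\subset\LL^n$.
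\item $C_M$ is a hyperbolic link.
\end{enumerate}
In this case the complement of $C_M$ is glued from $2^r$ copies of $Q$.
\end{theorem}
\begin{proof}
The implication (1)$\Rightarrow$(2) is proved as in \cite[Theorem 7.1]{E25}. Namely, $W$ is the reflection group of $Q$, and $P_M$ without its marked facets is homeomorphic to $Q$ by a map preserving the facets. Hence ${\rm int}\,U$ is equivariantly homeomorphic to $\LL^n$, and ${\rm int}\,E$ is homeomorphic to $\LL^n/\pi$.

Assume (2), and regard $\pi$ as a lattice in ${\rm Isom}\,\LL^n$. By Lemma~\ref{lemHH} and Proposition~\ref{prBelt} the polytope $P_M$ satisfies the belt condition. In particular, each $W_T$ is the product of $n-1$ infinite dihedral groups, one for each pair of opposite facets of $T$. By the Mostow--Prasad theorem \cite{P73} each automorphism of $\pi$ is the conjugation by a unique isometry. So there is a homomorphism $\rho\colon W\to{\rm Isom}\,\LL^n$, identical on $\pi$, with
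$$
\rho(w)g\rho(w)^{-1}=wgw^{-1}\quad\text{for all }w\in W,\ g\in\pi.
$$
Its image contains $\pi$ with finite index, and so is discrete and of finite covolume.

\begin{lemma}\label{lemRefl}
The homomorphism $\rho$ is injective, and each $\rho(s_i)$ is a reflection in a hyperplane.
\end{lemma}
\begin{proof}
Comparing stabilizers in $\pi$ we see that $p(wB)=\rho(w)p(B)$. Therefore ${\rm Ker}\,\rho$ preserves every component of $\partial U$, and lies in $W_T$ for any marked facet $T$. It is finite, because it meets $\pi$ trivially. A product of infinite dihedral groups has no nontrivial finite normal subgroup, so $\rho$ is injective.

Let $i\in I_T$ for some $T$. The group $\rho(W_T)$ fixes $p(B_T)$ and is generated by involutions, so it preserves the horospheres centred at this point. It acts on such a horosphere as a crystallographic group, since $\pi\cap W_T$ does. By Bieberbach's theorem any isomorphism of crystallographic groups is induced by an affine map \cite{R06}. Hence this action is affinely conjugate to the action of $W_T$ on $\mathbb R^{n-1}$ by reflections in the facets of a cube. Thus $\rho(s_i)$ fixes a hyperplane of the horosphere and is a reflection.

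Now let $F_i$ meet no marked facet. Let $W'$ be spanned by the generators $s_j$, $j\ne i$, commuting with $s_i$. Since $P_M$ is flag, (D2) shows that $U(W',F_i)$ is a contractible $(n-1)$-manifold without boundary. The group $\pi'=\pi\cap W'$ acts on it freely and cocompactly, whence $H_{n-1}(\pi';\Z_2)\ne0$. On the other hand, $\pi'$ commutes with the nontrivial involution $\rho(s_i)$. So it acts freely and properly on the fixed set of $\rho(s_i)$, which is a nonempty proper totally geodesic subspace of $\LL^n$. This subspace must have dimension $n-1$.
\end{proof}

Identify $W$ with $\rho(W)$. By (V3) it is generated by the reflections $t_j$ in the facets of a Coxeter polytope $Q$ of finite volume. Elements of finite order in $W$ have order at most two, so $Q$ is right-angled. Each $s_i$ is conjugate to some $t_j$, and both families give bases of the abelianization. Hence $Q$ has $m$ facets, and they can be numbered so that $t_i$ is conjugate to $s_i$.

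If $s_i$ and $s_j$ commute, then the finite group $\langle s_i,s_j\rangle$ is conjugate into a subgroup spanned by pairwise commuting reflections $t_l$. In the abelianization we see that $t_i$ and $t_j$ are among them. The same argument works with the two families exchanged. Thus $F_i$ and $F_j$ intersect in $P_M$ if and only if the $i$-th and the $j$-th facets of $Q$ are adjacent.

Let $T$ be a marked facet. The set $I_T$ splits into $n-1\geqslant2$ pairs corresponding to the opposite facets of $T$. For two such pairs $\{a,a'\}$ and $\{b,b'\}$ the nonzero vectors $u_a+u_{a'}$ and $u_b+u_{b'}$ are orthogonal and have nonpositive squares, by (V1). In $\mathbb R^{n,1}$ this forces both to be isotropic, that is, $(u_a,u_{a'})=(u_b,u_{b'})=-1$. By (V2) the set $I_T$ indexes the facets through an ideal vertex of $Q$. Different marked facets give different vertices, since by (H2) the infinite groups $\pi\cap W_T$ are different.

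Send $F_i$ to the $i$-th ordinary facet of $\widehat Q$, and $T$ to the cube at the ideal vertex just found. By (V1) and (V2) this is an injective simplicial map from the nerve of $P_M$ to the nerve of $\widehat Q$. Both nerves are $(n-1)$-spheres, so the map is an isomorphism. This proves (1).
\end{proof}

\begin{corollary}\label{corDim}
Each noncompact right-angled polytope of dimension $n\geqslant3$ arises from a link triple as in Theorem~\ref{thCrit}. Hyperbolic links $C_M$ exist in dimension $n\geqslant3$ if and only if $n\leqslant8$.
\end{corollary}
\begin{proof}
View $Q$ as a convex polytope in the Klein model. The facets of its dual are simplices and cross-polytopes. Pulling all vertices of the dual one after another gives a simplicial polytope \cite[Section 5.2]{G03}. Each cross-polytope becomes the star of its diagonal through the vertex pulled first. Let $P$ be the dual simple polytope and $M$ be the set of faces dual to these diagonals. No simplex contains two of the diagonals, so the faces are disjoint. Cutting them off is dual to the stellar subdivision of the diagonals, which replaces each cross-polytope by the cone over its boundary. Hence $P_M\simeq\widehat Q$. For $\lambda_1,\dots,\lambda_m$ take a basis of $\Z_2^m$.

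Noncompact right-angled polytopes exist for $3\leqslant n\leqslant 8$ by \cite{PV05}. For $n>8$ there are no right-angled polytopes by Theorem~1 of the recent preprint \cite{K26} of A.~Kolpakov.
\end{proof}
The first part of this proof is a Dehn filling of the kind used in \cite{M24}. The preprint \cite{K26} is not used anywhere else in this paper.

\section{An inequality between the numbers of vertices and facets}
For a marked polytope $R$ denote by $m(R)$, $c(R)$ and $v(R)$ the numbers of ordinary facets, marked facets and free vertices. We omit the argument when it is clear. For $R=\widehat Q$ these are the numbers of facets, ideal vertices and finite vertices of $Q$.

\begin{lemma}\label{lemHer}
Let $R$ satisfy the belt condition. If $\dim R=2$, then $R$ has at least five sides. If $\dim R\geqslant3$, then any ordinary facet $F$, marked by its nonempty intersections with the marked facets of $R$, satisfies the belt condition.
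\end{lemma}
\begin{proof}
A triangle is not flag, and a quadrangle has a $4$-belt with no facets outside it. This proves the first claim.

The polytope $F$ is flag, and its marked facets are facets of cubes. Since $R$ is flag, a $4$-belt of $F$ is cut out by a $4$-belt $(G_1,G_2,G_3,G_4)$ of $R$. Let $T$ be a marked facet meeting all $G_i$. Then $T$ meets $F$, for otherwise the $4$-belt $(T,G_1,F,G_3)$ would contain a marked facet. As $R$ is flag, $T\cap F$ meets each $G_i\cap F$.
\end{proof}

\begin{lemma}\label{lem3}
If a marked $3$-polytope satisfies the belt condition, then $c+\frac32v\geqslant6$. Equality implies $(c,v)=(6,0)$ or $(c,v)=(3,2)$. In the second case each ordinary facet has exactly one free vertex.
\end{lemma}
\begin{proof}
The polytope is simple and has $4c+v$ vertices. So $v$ is even, and Euler's formula gives $m=c+\frac v2+2$. The numbers of vertices of the ordinary facets add up to $8c+3v$. By Lemma~\ref{lemHer} we have $8c+3v\geqslant5m$, that is,
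\begin{equation}\label{eq20}
6c+v\geqslant20,
\end{equation}
with equality only if all ordinary facets are pentagons. Note that each ordinary facet has an even number of vertices that are not free.

If $v=0$, then each ordinary facet has at least six vertices. So $8c\geqslant6(c+2)$ and $c\geqslant6$.

If $v=2$, then $c\geqslant3$ by \eqref{eq20}. For $c=3$ all ordinary facets are pentagons. Each has an odd number of free vertices, hence exactly one.

If $v\geqslant4$, then $c+\frac32v>6$, since \eqref{eq20} excludes $(c,v)=(0,4)$.
\end{proof}

\begin{lemma}\label{lemMany}
If a marked $d$-polytope, $d\geqslant 2$, satisfies the belt condition, then $c+v\geqslant2^{d-1}+1$.
\end{lemma}
\begin{proof}
A flag polytope has two disjoint facets, which are flag. By induction it has at least $2^d$ vertices. This settles the case $c=0$.

Let $T$ be a marked facet. At each of its $2^{d-1}$ vertices exactly one edge leaves $T$. The other end of this edge is a free vertex or lies on another marked facet. Any two vertices of the cube $T$ lie on opposite facets $T\cap F$ and $T\cap F'$. The two edges lie in $F$ and $F'$, and $F\cap F'=\varnothing$ since the polytope is flag. So the edges have different ends. These ends do not lie on one marked facet $T'$, for then $(T,F,T',F')$ would be a $4$-belt. Thus, besides $T$, there are at least $2^{d-1}$ free vertices and marked facets in total.
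\end{proof}

\begin{proposition}\label{prIneq}
Let a marked $n$-polytope satisfy the belt condition.
\begin{enumerate}
\item If $n=4$, then $c+v\geqslant m$. If equality holds and $v>0$, then each ordinary facet has exactly two free vertices, and each nonempty intersection of two different ordinary facets has exactly one.
\item If $n\geqslant5$, then $c+v\geqslant\frac98m$.
\end{enumerate}
\end{proposition}
\begin{proof}
A marked facet meets $2(n-1)$ ordinary facets, and a free vertex lies on $n$ of them. Summing over the ordinary facets $F$ we get
$$
\sum_Fc(F)=2(n-1)c,\qquad\sum_Fv(F)=nv.
$$
For $n=4$ Lemmas~\ref{lemHer} and~\ref{lem3} give
$$
6(c+v)=\sum_F\Bigl(c(F)+\frac32v(F)\Bigr)\geqslant6m.
$$
In the case of equality each $F$ has type $(6,0)$ or $(3,2)$. If $v>0$, then some $F$ has type $(3,2)$. By Lemma~\ref{lem3} any other ordinary facet meeting $F$ shares exactly one free vertex with it, and so also has type $(3,2)$. The intersection graph of the ordinary facets is connected, because this holds for the graph of all facets and the neighbours of each marked facet are ordinary and span a connected subgraph. Hence all ordinary facets have type $(3,2)$, and (1) follows.

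For $n\geqslant5$ Lemmas~\ref{lemHer} and~\ref{lemMany} give
$$
2(n-1)(c+v)\geqslant\sum_F\bigl(c(F)+v(F)\bigr)\geqslant(2^{n-2}+1)m.
$$
The ratio $\frac{2^{n-2}+1}{2(n-1)}$ equals $\frac98$ for $n=5$ and increases with $n$.
\end{proof}

\section{Classification of hyperbolic links $C_M$ in spheres}
\subsection{Restrictions imposed by the homology of the ambient manifold}
Fix a link triple and put $N=N(P,\lambda)$. The numbers $m$, $c$, $v$ now refer to $P_M$. Thus $P$ has $m$ facets, $c=|M|$, and $v$ vertices of $P$ lie on no face from $M$.

\begin{construction}\label{conCl}
Let $M_0\subset M$ consist of the faces $F_i\cap F_j$ with $\lambda_i=\lambda_j$. Consider the graph whose vertices are the facets of $P$ and whose edges are the faces in $M_0$. Call its components {\it classes}, number them by $[k]=\{1,\dots,k\}$, and let $Y_a\subset\partial P$ be the union of the facets of the $a$-th class. For nonempty $J\subset[k]$ put
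$$
Y_J=\bigcup_{a\in J}Y_a,\qquad Y^J=\bigcap_{a\in J}Y_a,\qquad b_J=\dim\widetilde H_*(Y_J;\Q).
$$
Two intersecting facets are in the same class exactly when they have the same color. Since the faces in $M_0$ are disjoint, at each vertex this happens for at most one pair of facets. In particular, $k\geqslant n-1\geqslant2$. The set $Y^J$ is empty for $|J|>n$ and consists of vertices for $|J|=n$.

Color the facets of the $a$-th class by the basis vector $e_a\in\Z_2^k$, and let $\widetilde N$ be the connected manifold defined by this coloring. The epimorphism $\Z_2^k\to\Z_2^r$ sending $e_a$ to the color of the class is injective on the stabilizer of each point, by Definition~\ref{defTriple}. Hence $\widetilde N\to N$ is a regular covering with the group $\Z_2^{k-r}$.
\end{construction}

\begin{lemma}\label{lemCount}
With $\widetilde\chi=\chi-1$ we have
\begin{gather}
\dim H_*(\widetilde N;\Q)=2+\sum_{\varnothing\ne J\subsetneq[k]}b_J,\label{eqH}\\
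\chi(Y^J)=1+\sum_{\varnothing\ne I\subset J}(-1)^{|I|-1}\widetilde\chi(Y_I),\label{eqChi}\\
c+v-m\leqslant\sum_{|J|=n}\chi(Y^J)-\sum_{a=1}^k\chi(Y_a).\label{eqUp}
\end{gather}
If \eqref{eqUp} is an equality, then $M=M_0$ and the first sum in it equals $v$.
\end{lemma}
\begin{proof}
Formula \eqref{eqH} is a case of the decomposition in \cite[Chapter 8]{D08}, and we recall the reason. Each face of $P$ contributes to the rational cellular chain complex of $\widetilde N$ one copy of each character of $\Z_2^k$ that is trivial on its stabilizer. So the summand of the character equal to $-1$ exactly on the basis vectors $e_a$, $a\in J$, is the chain complex of the pair $(P,Y_J)$, where $Y_\varnothing=\varnothing$. Its homology has dimension $1$ for $J=\varnothing$ and $b_J$ otherwise. Also $b_{[k]}=1$, since $Y_{[k]}=\partial P$.

Formula \eqref{eqChi} is the inclusion--exclusion formula for the Euler characteristic.

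No three facets of one class have a common point. So $\chi(Y_a)$ is the number of facets in the class minus the number of faces from $M_0$ between them, and $\sum_a\chi(Y_a)=m-|M_0|$. The first sum in \eqref{eqUp} is the number $v_0$ of vertices lying on no face from $M_0$. Each face in $M\setminus M_0$ contains at least two of these vertices. Hence $c+v\leqslant|M_0|+v_0$, with equality only if $M=M_0$.
\end{proof}

\subsection{Links in homology spheres}
\begin{theorem}\label{thSph}
Let $(P,M,\lambda)$ be a link triple of dimension $n\geqslant3$ such that $N(P,\lambda)$ has the $\Z_2$-homology of $S^n$. The following are equivalent.
\begin{enumerate}
\item $P_M$ satisfies the belt condition.
\item $P_M\simeq\widehat Q$ for a right-angled polytope $Q\subset\LL^n$.
\item $C_M$ is a hyperbolic link.
\item $C_M$ is a homotopically hyperbolic link.
\end{enumerate}
For $n\geqslant4$ these conditions hold if and only if $n=4$ and $(P,M,\lambda)$ is the Ivan\v{s}i\'{c} triple.
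\end{theorem}
\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(1) are contained in Theorem~\ref{thCrit}, Lemma~\ref{lemHH} and Proposition~\ref{prBelt}. The Ivan\v{s}i\'{c} triple satisfies (2) by Example~\ref{exIv}. From now on assume (1).

Let $n=3$. As in \cite{E25}, we use a consequence of Andreev's theorem (\cite[Theorem 10.3.1]{DO01}, \cite[Theorem 6.5]{E19}). If in a flag $3$-polytope other than the cube and the pentagonal prism each $4$-belt surrounds a quadrangle, then this polytope with all its quadrangles marked has the form $\widehat Q$. By Lemma~\ref{lemHer} the quadrangles of $P_M$ are exactly its marked facets. They are disjoint, which excludes the two prisms. So (2) holds.

Let $n\geqslant4$. We have to show that the triple is the Ivan\v{s}i\'{c} triple. Since $H^1(N;\Z_2)=0$, the connected covering $\widetilde N\to N$ has one sheet, and $k=r$. Rational Betti numbers do not exceed those over $\Z_2$, so by \eqref{eqH} we have $b_J=0$ for all nonempty $J\ne[k]$. Then \eqref{eqChi} gives
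$$
\chi(Y^J)=1\ \text{ for }\varnothing\ne J\ne[k],\qquad\chi(Y^{[k]})=1+(-1)^{n-k}.
$$
As $Y^J=\varnothing$ for $|J|=n+1$, it follows that $k\leqslant n+1$. The second sum in \eqref{eqUp} equals $k$. The first sum equals $0$, $2$ and $n+1$ for $k=n-1$, $n$ and $n+1$ respectively. Therefore
$$
c+v\leqslant m,
$$
and equality implies $k=v=n+1$ and $M=M_0$. Comparing this with Proposition~\ref{prIneq} we conclude that $n=4$ and equality holds. So $k=r=v=5$.

By Proposition~\ref{prIneq}(1) each ordinary facet of $P_M$ contains two of the five free vertices. Hence $2m=4v$ and $m=10$. Two different ordinary facets share one free vertex if they intersect, and none otherwise. So the ordinary facets correspond bijectively to the pairs of free vertices, and they are disjoint in $P_M$ exactly when the pairs are disjoint. In other words, their disjointness graph is the Petersen graph $\Pi$.

The facets of one class are pairwise disjoint in $P_M$, and $\Pi$ has no triangles. So each of the five classes consists of exactly two facets, and $M=M_0$ is a perfect matching in $\Pi$. The remaining edges of $\Pi$ are the pairs of facets disjoint in $P$, and they form a union of disjoint cycles covering all ten vertices. The graph $\Pi$ has no cycle of length less than five and no Hamiltonian cycle, so these edges form two $5$-cycles. Thus the facets of $P$ have the same intersection graph as the facets of $D\times D$. The latter polytope is flag, so its nerve contains the nerve of $P$. Both nerves are $3$-spheres, hence they coincide.

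The five disjoint faces in $M$ are quadrangles, because the marked facets of $P_M$ are cubes. So $(P,M)$ is the pair from Example~\ref{exIv}. Finally, the colors of the five classes span $\Z_2^5$, and therefore form a basis.
\end{proof}

In the terminology of \cite{E25}, a vector $\tau$ as in Example~\ref{exTau} is a {\it generalized $VM$-hyperelliptic involution} if $N(P,\Lambda)/\langle\tau\rangle$ is homeomorphic to $S^n$.

\begin{corollary}
For $n\geqslant4$ the Ivan\v{s}i\'{c} link is the only hyperbolic branch set of a generalized $VM$-hyperelliptic involution. In particular, it is the only example for \cite[Corollary 7.3]{E25} with $n\geqslant4$.
\end{corollary}

\begin{remark}
We do not assume that the involution comes from a Hamiltonian subcomplex. Whether this always holds for $n>4$ is left open in \cite{E25}. On the other hand, the theorem says nothing about links that do not come from link triples. The $4$-sphere contains other hyperbolic links \cite{IRT05}.
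\end{remark}

\subsection{Links in other manifolds}
\begin{theorem}\label{thFin}
For a closed manifold $N$ of dimension $n\geqslant4$ there are only finitely many link triples such that $N(P,\lambda)$ is homeomorphic to $N$ and $C_M$ is hyperbolic.
\end{theorem}
\begin{proof}
It is enough to bound the number $m$ of facets of $P$.

Let $n\geqslant5$. The group $H^1(N;\Z_2)$ is finite, so there are finitely many possibilities for the covering $\widetilde N$. Let $\beta$ be the maximum of $\dim H_*(\widetilde N;\Q)$ over them. By \eqref{eqH} the sum of $b_J$ over all nonempty $J$ is at most $\beta-1$, and by \eqref{eqChi} we have $|\chi(Y^J)|\leqslant\beta$. If $|J|=n+1$, then $\chi(Y^J)=0$, so by \eqref{eqChi} the set $J$ contains a nonempty subset $I$ with $b_I>0$. Thus $[k]$ does not contain $\beta$ disjoint subsets of size $n+1$, that is, $k<(n+1)\beta$. The polytope $P_M$ satisfies the belt condition, so Proposition~\ref{prIneq}(2) and \eqref{eqUp} give
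$$
\frac m8\leqslant c+v-m\leqslant\Bigl(\binom kn+k\Bigr)\beta.
$$

Let $n=4$. The faces in $M$ are quadrangles, and in the surface $C_M$ four of their copies meet at each vertex. So $\chi(C_M)=0$. Also $\chi(\partial E)=0$, whence $\chi(E)=\chi(N)$. By the Gauss--Bonnet formula \cite{KZ01} the complement of $C_M$ has volume equal to a universal constant times $\chi(N)$. By H.-C.~Wang's theorem \cite{W72} there are only finitely many complete hyperbolic $4$-manifolds of given finite volume. Each has a finite isometry group, and the polytope $Q$ from Theorem~\ref{thCrit} is the quotient by one of its subgroups. So there are finitely many possibilities for $Q$, and $m$ is the number of facets of $Q$.
\end{proof}

\begin{question}
The colorings in the proof of Corollary~\ref{corDim} have $M_0=\varnothing$. For which $n\in\{5,6,7,8\}$ is there a hyperbolic branch set $C_\tau$ as in Example~\ref{exTau}?
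\end{question}

\section{Existence of nonselfcrossing Eulerian subgraphs}
In a right-angled $3$-polytope $Q$ finite vertices are $3$-valent and ideal vertices are $4$-valent. A {\it smoothing} at an ideal vertex is one of the two partitions of its four edges into pairs of neighbours in the cyclic order. A choice of smoothings at all ideal vertices divides the edges of $Q$ into closed curves and paths with ends at finite vertices. If there are no closed curves and the paths join two finite vertices as a theta-graph, or four finite vertices as the complete graph $K_4$, we get a {\it nonselfcrossing Eulerian theta-subgraph} or {\it $K_4$-subgraph}. By \cite[Section 4]{E25} it defines a hyperbolic link $C_\Gamma\subset S^3$ with the complement glued from $8$ or $16$ copies of $Q$.

\begin{theorem}\label{thEul}
\begin{enumerate}
\item Every right-angled $3$-polytope with exactly two finite vertices has a nonselfcrossing Eulerian theta-subgraph.
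\item Infinitely many right-angled $3$-polytopes with exactly four finite vertices have no nonselfcrossing Eulerian $K_4$-subgraph.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) we combine the oriented smoothing from Seifert's algorithm with the usual splicing of closed curves, as for Eulerian cycles in \cite{K68}. Let $x$ and $y$ be the finite vertices. The graph of $Q$ is $3$-connected, so it contains three paths from $x$ to $y$ with no common interior vertices. Orient them from $x$ to $y$. The other edges form a graph with even valencies. Divide it into edge-disjoint cycles and orient each cycle.

Now two edges enter each ideal vertex and two edges leave it. For both possible cyclic orders of these edges there is a smoothing that pairs each entering edge with a leaving one. Choose such smoothings. The three paths starting at $x$ follow the orientation. No edge enters $x$, so all of them end at $y$.

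Suppose that there is also a closed curve $\delta$. As the graph is connected, at some ideal vertex one pair of edges belongs to $\delta$ and the other pair belongs to another curve or path. Changing the smoothing at this vertex inserts $\delta$ into that curve or path. The ends of the paths do not change, and the number of closed curves decreases. After finitely many steps we obtain the theta-subgraph.

For (2) consider the upper half-space model of $\LL^3$ with coordinates $(\xi,\eta,\zeta)$, $\zeta>0$. Let $Q_0$ be the part of the region $|\xi|\leqslant1$, $|\eta|\leqslant1$ lying outside the five unit hemispheres centred at $(0,0,0)$ and $(\pm1,\pm1,0)$. Any two of the nine bounding planes are orthogonal or disjoint in $\LL^3$. The polytope $Q_0$ has four finite vertices $(\pm1,\pm1,1)$ and five ideal vertices $\infty$, $(\pm1,0,0)$, $(0,\pm1,0)$. It is right-angled, and the four edges at $\infty$ end at the four finite vertices.

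The facet of $Q_0$ on the central hemisphere is a regular ideal quadrangle. By symmetry so are both bases of the ideal right-angled $4$-antiprism. Attach to this facet a column of $j\geqslant0$ such antiprisms glued along their bases. The dihedral angles at the edges of the glued quadrangles become straight, so the union is a right-angled polytope $Q_j$. The volumes of these polytopes are different. Each $Q_j$ has the same finite vertices and the same edges at $\infty$ as $Q_0$.

Suppose that $Q_j$ has a nonselfcrossing Eulerian $K_4$-subgraph. Separating the two pairs of edges slightly at each ideal vertex, we embed $K_4$ in the boundary sphere of $Q_j$. The smoothing at $\infty$ joins two opposite facets at this vertex into one face of the embedded graph. These two facets together contain all four edges at $\infty$, and hence all four finite vertices. But each face of $K_4$ in the sphere has only three vertices. This contradiction proves (2).
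\end{proof}

\begin{question}
Which right-angled $3$-polytopes with four finite vertices have a nonselfcrossing Eulerian $K_4$-subgraph? The proof above gives a necessary condition only.
\end{question}

\begin{thebibliography}{IRT05}
\bibitem[C09]{C09} P.-E.~Caprace, {\it Buildings with isolated subspaces and relatively hyperbolic Coxeter groups}, Innov. Incidence Geom. 10 (2009).
\bibitem[D83]{D83} M.W.~Davis, {\it Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. 117 (1983).
\bibitem[D08]{D08} M.W.~Davis, {\it The geometry and topology of Coxeter groups}, Princeton Univ. Press, 2008.
\bibitem[DO01]{DO01} M.W.~Davis, B.~Okun, {\it Vanishing theorems and conjectures for the $\ell^2$-homology of right-angled Coxeter groups}, Geom. Topol. 5 (2001).
\bibitem[Do26]{Do26} S.~Douba, {\it Convex cocompact right-angled Gromov--Thurston polyhedra}, arXiv:2608.19640.
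\bibitem[E19]{E19} N.Yu.~Erokhovets, {\it Three-dimensional right-angled polytopes of finite volume in the Lobachevsky space: combinatorics and constructions}, Proc. Steklov Inst. Math. 305 (2019).
\bibitem[E24]{E24} N.Yu.~Erokhovets, {\it Manifolds realized as orbit spaces of non-free $\Z_2^k$-actions on real moment-angle manifolds}, Proc. Steklov Inst. Math. 326 (2024).
\bibitem[E25]{E25} N.Yu.~Erokhovets, {\it Hyperbolic links associated to Hamiltonian subgraphs in simple $3$-polytopes}, arXiv:2512.03017.
\bibitem[E26]{E26} N.Yu.~Erokhovets, {\it Hyperelliptic four-manifolds defined by vector-colorings of simple polytopes}, arXiv:2407.20575.
\bibitem[G03]{G03} B.~Gr\"unbaum, {\it Convex polytopes}, 2nd ed., Springer, 2003.
\bibitem[I04]{I04} D.~Ivan\v{s}i\'{c}, {\it Hyperbolic structure on a complement of tori in the $4$-sphere}, Adv. Geom. 4 (2004).
\bibitem[IRT05]{IRT05} D.~Ivan\v{s}i\'{c}, J.G.~Ratcliffe, S.T.~Tschantz, {\it Complements of tori and Klein bottles in the $4$-sphere that have hyperbolic structure}, Algebr. Geom. Topol. 5 (2005).
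\bibitem[KZ01]{KZ01} R.~Kellerhals, T.~Zehrt, {\it The Gauss--Bonnet formula for hyperbolic manifolds of finite volume}, Geom. Dedicata 84 (2001).
\bibitem[K12]{K12} A.~Kolpakov, {\it On the optimality of the ideal right-angled $24$-cell}, Algebr. Geom. Topol. 12 (2012), arXiv:1211.2944.
\bibitem[K26]{K26} A.~Kolpakov, {\it Sharp dimension bounds for right-angled hyperbolic polytopes}, arXiv:2610.38900.
\bibitem[K68]{K68} A.~Kotzig, {\it Eulerian lines in finite $4$-valent graphs and their transformations}, in: Theory of Graphs, Academic Press, 1968, 219--230.
\bibitem[LM19]{LM19} G.-S.~Lee, L.~Marquis, {\it Anti-de Sitter strictly GHC-regular groups which are not lattices}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem[M24]{M24} B.~Martelli, {\it Five tori in $S^4$}, arXiv:2401.03460.
\bibitem[M90]{M90} A.D.~Mednykh, {\it Three-dimensional hyperelliptic manifolds}, Ann. Global Anal. Geom. 8 (1990).
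\bibitem[PV05]{PV05} L.~Potyagailo, E.~Vinberg, {\it On right-angled reflection groups in hyperbolic spaces}, Comment. Math. Helv. 80 (2005).
\bibitem[P73]{P73} G.~Prasad, {\it Strong rigidity of $\Q$-rank $1$ lattices}, Invent. Math. 21 (1973).
\bibitem[R06]{R06} J.G.~Ratcliffe, {\it Foundations of hyperbolic manifolds}, 2nd ed., Springer, 2006.
\bibitem[T82]{T82} W.P.~Thurston, {\it Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982).
\bibitem[VM99]{VM99} A.Yu.~Vesnin, A.D.~Mednykh, {\it Three-dimensional hyperelliptic manifolds and Hamiltonian graphs}, Siberian Math. J. 40 (1999).
\bibitem[V85]{V85} E.B.~Vinberg, {\it Hyperbolic reflection groups}, Russian Math. Surveys 40 (1985).
\bibitem[W72]{W72} H.-C.~Wang, {\it Topics on totally discontinuous groups}, in: Symmetric spaces, Dekker, 1972.
\end{thebibliography}

\end{document}
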